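# A short proof of the oracle inequality for vanilla generative adversarial networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Puchkin, Samsonov, Belomestny, Moulines and Naumov obtained a sharp oracle inequality for the Jensen–Shannon risk of the vanilla GAN estimate. We give a short proof from first principles. It needs one assumption fewer and gives explicit constants with a milder dependence on the range of the discriminators. The original statement omits this dependence in one term, although its proof carries it. We show that the omission makes the printed statement false, and that our factor in this term has the best possible order.

## 1. Introduction

Suppose that we observe an i.i.d. sample $X_1,\dots,X_n$ in $\mathsf X\subseteq\mathbb R^d$, whose law has an unknown density $\mathsf p^*$ with respect to a measure $\mu$. Independently, we simulate i.i.d. latent variables $Y_1,\dots,Y_n$ in a space $\mathsf Y$. We are given generators $g_w:\mathsf Y\to\mathsf X$ and discriminators $D_\theta:\mathsf X\to(0,1)$, indexed by compact sets $\mathsf W\subseteq[-1,1]^{d_{\mathcal G}}$ and $\Theta\subseteq[-1,1]^{d_{\mathcal D}}$. Write $\mathsf p_w$ for the $\mu$-density of $g_w(Y_1)$. The vanilla GAN of Goodfellow et al. (2014) estimates $\mathsf p^*$ by $\mathsf p_{\widehat w}$, where

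$$
\widehat w\in\operatorname*{argmin}_{w\in\mathsf W}\max_{\theta\in\Theta}L_n(w,\theta),\qquad
L_n(w,\theta)=\frac1{2n}\sum_{i=1}^n\Big[\log D_\theta(X_i)+\log\big(1-D_\theta(g_w(Y_i))\big)\Big].
$$

Early guarantees for this estimate are due to Liang (2021), Biau et al. (2020) and Asatryan et al. (2020). Their stochastic terms decay no faster than $n^{-1/2}$. The main theorem of Puchkin et al. (2024, Theorem 1) brings this down to order $n^{-1}\log n$ when the approximation errors are small. That work is the closest to ours, and we keep its central idea: the variance of $L_n$ is controlled by the Jensen–Shannon (JS) divergence plus the suboptimality of the discriminator. The subject is also treated in lecture notes by Aamari (2023–2024, Section 5.4), whose proofs we have not examined.

**Contributions.**

- We prove the oracle inequality (Theorem 1) without any regularity of the map $w\mapsto\mathsf p_w$. The complete argument occupies Sections 5.1, 5.2 and Appendix A, and it invokes no result from the literature.
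- We show (Theorem 2) that the constant in front of the square-root term cannot be absolute, contrary to the original statement. Theorem 1 has the smallest possible order for this constant, and it is stronger than what the original proof establishes.

## 2. Preliminaries and notations

**Divergence and approximation errors.** Let $L(w,\theta)=\mathsf E L_n(w,\theta)$ and

$$
J(w)=\mathrm{JS}(\mathsf p_w,\mathsf p^*)=\frac12\int\Big(\mathsf p^*\log\frac{2\mathsf p^*}{\mathsf p^*+\mathsf p_w}+\mathsf p_w\log\frac{2\mathsf p_w}{\mathsf p^*+\mathsf p_w}\Big)\,\mathrm d\mu .
$$

Put

$$
\Delta(w,\theta)=J(w)-\log2-L(w,\theta),\qquad
\Delta_{\mathcal G}=\inf_{w}J(w),\qquad
\Delta_{\mathcal D}=\sup_w\inf_\theta\Delta(w,\theta).
$$

**The score of a discriminator.** Let $S\in\{0,1\}$ be a fair coin, independent of the samples. Define

$$
\xi_{w,\theta}=\begin{cases}\log\big(2D_\theta(X_1)\big),&S=1,\\ \log\big(2-2D_\theta(g_w(Y_1))\big),&S=0.\end{cases}
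$$

Then $\mathsf E\,\xi_{w,\theta}=L(w,\theta)+\log 2=J(w)-\Delta(w,\theta)$.

## 3. Vanilla GANs: the oracle inequality

We retain two of the three assumptions of Puchkin et al. (2024).

**Assumption AG.** For all $y\in\mathsf Y$ and $u,v\in\mathsf W$, we have $\|g_u(y)-g_v(y)\|\le\mathsf L_{\mathcal G}\|u-v\|_\infty$.

**Assumption AD.** The discriminators take values in $[D_{\min},D_{\max}]\subset(0,1)$. For all $x,x'\in\mathsf X$ and $\theta,\theta'\in\Theta$,

$$
|D_\theta(x)-D_\theta(x')|\le\mathsf L_{\mathsf X}\|x-x'\|,\qquad
|D_\theta(x)-D_{\theta'}(x)|\le\mathsf L_\Theta\|\theta-\theta'\|_\infty .
$$

Their third assumption, A$\mathsf p$, asks that $|\mathsf p_u(x)-\mathsf p_v(x)|\le\mathsf L_{\mathsf p}\|u-v\|_\infty$. We do not need it. For $\delta\in(0,1)$, set

$$
\eta=D_{\min}\wedge(1-D_{\max})\le\tfrac12,\qquad B=2+\log(1/\eta),
$$

$$
\mathsf L=\mathsf L_{\mathcal G}\mathsf L_{\mathsf X}\vee\mathsf L_\Theta\vee1,\qquad
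K=(d_{\mathcal G}+d_{\mathcal D})\log(2\mathsf Ln)+\log(2/\delta).
$$

**Theorem 1.** *Under AG and AD, the following holds with probability at least $1-\delta$:*

$$
\mathrm{JS}(\mathsf p_{\widehat w},\mathsf p^*)-\Delta_{\mathcal G}-\Delta_{\mathcal D}
\le20\sqrt{\frac{(\Delta_{\mathcal G}+B\Delta_{\mathcal D})K}{n}}+24\,\frac{BK+1/\eta}{n}.\tag{3.1}
$$

For comparison, Puchkin et al. (2024, Theorem 1) assume AG, AD and A$\mathsf p$, and state that, with the same probability,

$$
\mathrm{JS}(\mathsf p_{\widehat w},\mathsf p^*)-\Delta_{\mathcal G}-\Delta_{\mathcal D}
\lesssim\sqrt{\frac{(\Delta_{\mathcal G}+\Delta_{\mathcal D})K_*}{n}}+\frac{CK_*}{n},\tag{3.2}
$$

where

$$
K_*=(d_{\mathcal G}+d_{\mathcal D})\log\big(2(\mathsf L\vee\mathsf L_{\mathsf p})n\big)+\log\frac8\delta,\qquad
C=\frac{\log(1/D_{\min})}{D_{\min}^2}+\frac{\log(1/(1-D_{\max}))}{(1-D_{\max})^2}.
$$

We have $1\le K\le K_*$ and $C\ge\eta^{-2}\log(1/\eta)\ge B\vee\eta^{-1}$. Hence the right-hand side of (3.1) is at most

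$$
20\sqrt{\frac{(\Delta_{\mathcal G}+B\Delta_{\mathcal D})K_*}{n}}+48\,\frac{CK_*}{n}.\tag{3.3}
$$

This is (3.2), apart from the factor $B$ next to $\Delta_{\mathcal D}$.

That factor is a necessary correction. The hidden constant in (3.2) is declared to be absolute. However, Proposition 1 of that paper has a constant of size at least $C/2$ under its square roots, and this constant is dropped when the proposition is applied. The original argument therefore gives a factor of order $\sqrt C$ in the first term of (3.2). We reduce it to $\sqrt B$, and Section 4 shows that no further reduction is possible. When $B\Delta_{\mathcal D}\le\Delta_{\mathcal G}+C^2K_*/n$, the bound (3.3) does give (3.2) exactly as printed, with the absolute constant $68$.

**Remark 1.** The correction does not affect rates of convergence. By the inequality $2\sqrt{xy}\le x+y$, Theorem 1 gives

$$
\mathrm{JS}(\mathsf p_{\widehat w},\mathsf p^*)\le11(\Delta_{\mathcal G}+\Delta_{\mathcal D})+58\,CK/n .
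$$

Suppose that $\eta$ is fixed, $\log\mathsf L\lesssim\log n$, $d_{\mathcal G}+d_{\mathcal D}\lesssim M^d$ and $\Delta_{\mathcal G}+\Delta_{\mathcal D}\lesssim M^{-2\beta}$, where $M\asymp(n/\log n)^{1/(2\beta+d)}$. Then the right-hand side is $\lesssim(\log n/n)^{2\beta/(2\beta+d)}+\log(1/\delta)/n$. This is how Puchkin et al. (2024) apply their inequality to neural networks. Their approximation estimates and their minimax lower bound are separate results, which we do not reprove.

The only property of the cross-entropy that we need is the following.

**Lemma 1.** *Under AD, for all $w$ and $\theta$,*

$$
\Delta(w,\theta)\ge0\qquad\text{and}\qquad\mathsf E\,\xi_{w,\theta}^2\le6J(w)+2B\Delta(w,\theta).
$$

The proof is in Appendix A. It rests on the observation that $\Delta(w,\theta)$ and $J(w)$ are both excess log-losses in predicting the coin $S$. The first belongs to $D_\theta$, and the second to the constant discriminator $1/2$. One second-moment inequality for log-likelihood ratios therefore handles both. Such inequalities are classical: see Birgé and Massart (1998), the passage from the central condition to the Bernstein condition in van Erven et al. (2015, Theorem 5.4), and Bos and Schmidt-Hieber (2022) for classification.

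The proof of Theorem 1 is shorter than the original for three reasons.

1. Lemma 1 replaces the curvature bound for $L$, the comparison of JS with the triangular discrimination, and the three-term variance computation.
2. We discretize the parameters before bounding $\mathsf E\,\xi_{w,\theta}^2$, which is plainly Lipschitz. Thus $J$ is never compared at two nearby points. Assumption A$\mathsf p$, the theorem that $\sqrt{\mathrm{JS}}$ is a metric, and the resulting Hölder estimate all become unnecessary.
3. We keep the deviation bound linear in the second moment, a standard device in least squares (see, e.g., Liang, Rakhlin and Sridharan, 2015). We can then maximize over $\theta$ directly, with no risk decomposition and no quadratic inequalities to solve.

## 4. Example: the factor $B$ is necessary

**Theorem 2.** *Fix $\eta\in(0,1/4]$. For every sufficiently large $n$, there is a model satisfying AG, AD and A$\mathsf p$ in which*

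- *$d_{\mathcal G}=d_{\mathcal D}=1$ and all Lipschitz constants equal $1$;*
- *$D_{\min}=1/4$, $D_{\max}=1-\eta$, $\Delta_{\mathcal G}=0$ and $\Delta_{\mathcal D}\le\log2$;*
- *with probability greater than $n^{-6}$,*

$$
\mathrm{JS}(\mathsf p_{\widehat w},\mathsf p^*)-\Delta_{\mathcal G}-\Delta_{\mathcal D}\ge\frac14\sqrt{\frac{B\log n}{n}} .
$$

The model lives on three points with the counting measure, which the original setting explicitly allows. Take $\delta=n^{-6}$ in it. For large $n$ we have $K_*\le9\log n$, and the right-hand side of (3.2) is at most $3\sqrt{\log n/n}$. The hidden constant in (3.2) must therefore be at least $\sqrt B/12$, which is unbounded as $\eta\to0$. By (3.3), a constant of order $\sqrt B$ is also sufficient.

## 5. Proofs of the main results

Theorem 1 follows from Lemma 1 and the next deviation bound.

**Proposition 1.** *Assume AG and AD, and fix $0<\lambda\le1/(2B)$. With probability at least $1-\delta$, all pairs $(w,\theta)\in\mathsf W\times\Theta$ satisfy*

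$$
|L_n(w,\theta)-L(w,\theta)|\le\lambda\,\mathsf E\,\xi_{w,\theta}^2+\rho,\qquad\text{where}\quad\rho=\frac K{\lambda n}+\frac6{\eta n}.
$$

### 5.1 Proof of Proposition 1

**Step 1: a fixed pair.** The variable $2n(L_n+\log2)$ is a sum of $2n$ independent terms. Half of them are distributed as $\xi=\xi_{w,\theta}$ given $S=1$, and half as $\xi$ given $S=0$. Each term $Z$ satisfies $|Z|\le\log(1/\eta)\le B$. Since $e^t\le1+t+t^2$ for $|t|\le1$, we have $\mathsf Ee^{\pm\lambda Z}\le\exp(\pm\lambda\mathsf EZ+\lambda^2\mathsf EZ^2)$. Multiplying these bounds gives

$$
\mathsf E\exp\big(\pm2n\lambda(L_n-L)\big)\le\exp\big(2n\lambda^2\,\mathsf E\xi^2\big).
$$

By Markov's inequality, outside an event of probability at most $2e^{-2K}$,

$$
|L_n-L|\le\lambda\,\mathsf E\xi^2+\frac K{\lambda n}.\tag{5.1}
$$

**Step 2: all pairs.** Let $k=d_{\mathcal G}+d_{\mathcal D}$. Cut $[-1,1]^k$ into $\lceil2\mathsf Ln\rceil^k\le(2\mathsf Ln)^{2k}$ cubes of side at most $1/(\mathsf Ln)$. Choose a point of $\mathsf W\times\Theta$ in each cube that meets this set. The probability that (5.1) fails at some chosen point is at most $2(2\mathsf Ln)^{2k}e^{-2K}=\delta^2/2\le\delta$.

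Within one cube, $D_\theta(x)$ and $D_\theta(g_w(y))$ vary by at most $2/n$, for every $x$ and $y$. The logarithm is $\eta^{-1}$-Lipschitz on $[\eta,1]$, so $L_n$, $L$ and $\xi$ vary by at most $2/(\eta n)$. So does $\lambda\,\mathsf E\xi^2$, because $2\lambda|\xi|\le1$. Hence (5.1) extends from the chosen points to all pairs, at the cost of adding $6/(\eta n)$. ∎

### 5.2 Proof of Theorem 1

Let $A=\Delta_{\mathcal G}+B\Delta_{\mathcal D}$, and define the deterministic number $\lambda$ by

$$
1/\lambda=6B+2\sqrt{nA/K}.
$$

Then $2B\lambda\le1$ and $6\lambda\le1/2$. We work on the event of Proposition 1.

**Step 1: the empirical criterion is close to $J$.** By Lemma 1, for all $w$ and $\theta$,

$$
\big|L_n(w,\theta)+\log2-J(w)+\Delta(w,\theta)\big|\le6\lambda J(w)+2B\lambda\,\Delta(w,\theta)+\rho .
$$

Maximize over $\theta$, using $\inf_\theta\Delta(w,\theta)\le\Delta_{\mathcal D}$ for the lower bound and $(1-2B\lambda)\Delta(w,\theta)\ge0$ for the upper bound. For every $w$, this gives

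$$
(1-6\lambda)J(w)-(1+2B\lambda)\Delta_{\mathcal D}-\rho\;\le\;\max_\theta L_n(w,\theta)+\log2\;\le\;(1+6\lambda)J(w)+\rho .\tag{5.2}
$$

**Step 2: minimization.** The point $\widehat w$ minimizes the middle term of (5.2). Therefore

$$
(1-6\lambda)J(\widehat w)\le(1+6\lambda)\Delta_{\mathcal G}+(1+2B\lambda)\Delta_{\mathcal D}+2\rho .
$$

Subtract $(1-6\lambda)(\Delta_{\mathcal G}+\Delta_{\mathcal D})$ from both sides. The right-hand side becomes $12\lambda\Delta_{\mathcal G}+(6+2B)\lambda\Delta_{\mathcal D}+2\rho\le12\lambda A+2\rho$. Since $1-6\lambda\ge1/2$,

$$
J(\widehat w)-\Delta_{\mathcal G}-\Delta_{\mathcal D}\le24\lambda A+\frac{4K}{\lambda n}+\frac{24}{\eta n}.
$$

By the choice of $\lambda$, the first term is at most $12\sqrt{AK/n}$, and the second equals $8\sqrt{AK/n}+24BK/n$. This proves (3.1). ∎

**Remark 2.** If the second average in $L_n$ uses $m$ latent samples, Theorem 1 holds with $m\wedge n$ in place of $n$. In Step 1 of Section 5.1, use the exponent $\lambda(m\wedge n)/n$ for the real terms and $\lambda(m\wedge n)/m$ for the generated ones. The rest is unchanged.

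### 5.3 Proof of Theorem 2

**Step 1: the model.** Put

$$
a=\log\frac32,\qquad b=\log\frac3{4\eta},\qquad s=\frac ab-\sqrt{\frac{\log n}{bn}} .
$$

Since $\eta\le1/4$, we have $b\ge\log3$ and $b\ge B/4$. For large $n$, $s\in(0,1)$.

Let $\mathsf X=\{1/4,\,1/2,\,1-\eta\}$ carry the counting measure, and let $\mathsf p^*$ be the point mass at $1/2$. Take $\Theta=\{0\}$ and $D_0(x)=x$. Let the latent variables be uniform on $[0,1]$, let $\mathsf W=\{0,1\}$, and set

$$
g_0\equiv\frac12,\qquad g_1(y)=\begin{cases}1-\eta,&y\le s,\\ 1/4,&y>s.\end{cases}
$$

Assumptions AG, AD and A$\mathsf p$ hold with all Lipschitz constants equal to $1$.

The count $N=\#\{i:Y_i\le s\}$ has the law $\mathrm{Bin}(n,s)$, and

$$
L_n(0,0)+\log2=0,\qquad L_n(1,0)+\log2=\tfrac12(a-bN/n).
$$

The last expression has mean $\tau=\frac12\sqrt{b\log n/n}$, which is less than $\log 2$ for large $n$. We have $J(0)=0$, and $J(1)=\log2$ because the supports are disjoint. Thus $\Delta_{\mathcal G}=0$ and $\Delta_{\mathcal D}=\log2-\tau$. Whenever $N>an/b$, the unique minimizer is $\widehat w=1$, and

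$$
J(\widehat w)-\Delta_{\mathcal G}-\Delta_{\mathcal D}=\tau\ge\tfrac14\sqrt{B\log n/n}.
$$

**Step 2: the probability of this event.** Let $j=\lfloor an/b\rfloor+1$ and $q=j/n$. The law $\mathrm{Bin}(n,q)$ has its mode at $j$, so it gives $j$ a mass of at least $1/(n+1)$. Comparing the two binomial laws at $j$ and using $\log x\le x-1$, we get

$$
\mathsf P(N=j)\ge\frac1{n+1}\Big(\frac sq\Big)^{j}\Big(\frac{1-s}{1-q}\Big)^{n-j}\ge\frac1{n+1}\exp\Big(-\frac{n(q-s)^2}{s(1-s)}\Big).
$$

As $n\to\infty$,

$$
\frac{n(q-s)^2}{s(1-s)}=\frac{(1+o(1))\log n}{a(1-a/b)},\qquad\text{and}\qquad a\Big(1-\frac ab\Big)\ge a\Big(1-\frac a{\log3}\Big)>\frac14 .
$$

Hence $\mathsf P(N>an/b)\ge n^{-4}/(n+1)>n^{-6}$ for large $n$. ∎

## 6. Conclusion and future directions

The fast rate for vanilla GANs comes from the two-sided bound (5.2), which says that the empirical criterion approximates the JS divergence with a small relative error, up to additive remainders. The Lipschitz assumptions serve only to build a finite net. The example of Section 4 uses a discriminator class with $\Delta_{\mathcal D}$ of constant order. It would be interesting to know which structural conditions on this class allow the factor $B$ under the square root to be removed.

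## Appendix A. Proof of Lemma 1

**Step 1: a second-moment inequality.** For $c\ge0$ and $t\ge-c$, we have $t^2\le(2+c)(e^t-1-t)$. For $t\ge0$, this follows from $e^t-1-t\ge t^2/2$. For $t=-u$ with $0\le u\le c$, it follows from

$$
(2+u)(e^{-u}-1+u)-u^2=2(1+e^{-u})\big(u/2-\tanh(u/2)\big)\ge0 .
$$

Taking expectations, we obtain for any random variable $T$ that

$$
T\ge-c\ \text{ and }\ \mathsf Ee^T\le1\quad\Longrightarrow\quad\mathsf ET^2\le(2+c)\,\mathsf E(-T).\tag{A.1}
$$

Such a $T$ is integrable, since $-c\le T\le e^T$.

**Step 2: two applications.** Fix $w$ and $\theta$, and write $\xi=\xi_{w,\theta}$. Let $\xi^*$ be defined like $\xi$, with $\mathsf p^*/(\mathsf p^*+\mathsf p_w)$ in place of $D_\theta$. It is finite almost surely, $\xi^*\le\log2$, and $\mathsf E\xi^*=J(w)$ by the definition of $J$. Moreover,

$$
\mathsf Ee^{\xi-\xi^*}=\int_{\{\mathsf p^*>0\}}D_\theta\,\frac{\mathsf p^*+\mathsf p_w}2\,\mathrm d\mu+\int_{\{\mathsf p_w>0\}}(1-D_\theta)\,\frac{\mathsf p^*+\mathsf p_w}2\,\mathrm d\mu\le1 .
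$$

The same computation for the constant discriminator $1/2$, whose score is zero, gives $\mathsf Ee^{-\xi^*}\le1$.

Apply (A.1) to $T=\xi-\xi^*\ge-\log(1/\eta)$ and to $T=-\xi^*\ge-\log2$. This yields

$$
\mathsf E(\xi-\xi^*)^2\le B\,\Delta(w,\theta),\qquad\mathsf E(\xi^*)^2\le3J(w).
$$

The first bound shows that $\Delta(w,\theta)\ge0$. Together with $\xi^2\le2(\xi^*)^2+2(\xi-\xi^*)^2$, the two bounds give $\mathsf E\xi^2\le6J(w)+2B\Delta(w,\theta)$. ∎
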